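\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Db}{\operatorname{D}^b}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bS}{\bar{S}}
\newcommand{\bT}{\bar{T}}

\title{Fourier--Mukai Partners of Rational Surfaces and Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that rationality is a derived invariant of smooth projective surfaces over any field of characteristic zero. For complex threefolds, we prove that the existence of an integral decomposition of the diagonal is a derived invariant.
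\end{abstract}
\maketitle

Let $X$ be a smooth projective variety over a field $k$ of characteristic $0$. A Fourier--Mukai partner of $X$ is a smooth projective variety $Y$ with a $k$-linear exact equivalence $\Db(X)\cong\Db(Y)$. We consider, in dimensions two and three, whether a partner of a rational variety is rational.

Our first result settles this for surfaces: \emph{every partner of a $k$-rational surface is $k$-rational} (Theorem \ref{surfaces}). Over an algebraically closed field this follows from Castelnuovo's criterion. Over other fields, rationality depends on rational points and on the Galois action on the Picard lattice, and an equivalence need not respect the filtration of the Grothendieck group which defines this lattice.

For complex threefolds we fall short of settling the question. We prove instead that \emph{if a threefold has an integral decomposition of the diagonal, then so does each of its partners} (Theorem \ref{threefolds}). Thus this obstruction to stable rationality, and every obstruction which it controls, vanishes on all partners of a rational threefold.

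The question underlies the attempts to read rationality from semiorthogonal decompositions, surveyed in \cite{ABsurvey}. Any such criterion must give the same answer on a variety and on its partners.

Several earlier works are close to ours. Partners of complex surfaces were classified by T.~Bridgeland and A.~Maciocia \cite{BM} and by Y.~Kawamata \cite{Kaw}, whose arguments we follow in section 1. Rational surfaces can have nonisomorphic partners \cite{Ueh}, and rational threefolds can have infinitely many \cite{Les}. A.~Auel and M.~Bernardara \cite{AB} relate the rationality of del Pezzo surfaces over a field to semiorthogonal decompositions; those surfaces have no nontrivial partners. In general, neither the existence of a rational point \cite{AAFH} nor the Brauer group of a threefold \cite{Add} is a derived invariant. Finally, S.~Gorchinskiy \cite{Gor} passes from integral K-theory to integral Chow groups for threefolds whose K-motive is a sum of unit motives. Section 3 makes a similar passage for zero-cycles, allowing a nonzero intermediate Jacobian.

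\subsection*{Summary}
In section 1 we reduce the statement on surfaces to the case of genus one fibrations, and show that the partner has a rational point. In section 2 we express rationality of such a surface by the existence of a Galois stable simplex in a torsor under the $E_8$ lattice. An equivalence replaces this torsor by a multiple of itself. Up to sign, the only new torsor occurs in degree five, where the conic classes of a quintic del Pezzo surface supply the simplex. In section 3 we transfer a decomposition of the diagonal through K-theory, and show that no $2$-torsion is lost on returning to Chow groups.

\section{Kernels on Geometrically Rational Surfaces}

All varieties are geometrically integral. A bar denotes base change to an algebraic closure $\bar k$, and $G=\operatorname{Gal}(\bar k/k)$. By Orlov's theorem an equivalence has a kernel, so it extends to all field extensions.

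We use the following facts about the support $\Gamma$ of the kernel of an equivalence over $\bar k$ \cite[Lemma 4.5 and \S6.2]{Huy}. Both projections of $\Gamma$ are surjective with connected fibres. On the normalization of a component of $\Gamma$, the pullbacks of the two canonical classes are numerically equivalent. If a general fibre of one projection is finite, then over a dense open set $\Gamma$ is the graph of a birational map.

In this section and the next, $S$ is a smooth projective surface with $\bS$ rational, and $\Psi:\Db(T)\to\Db(S)$ is an equivalence. The plurigenera and the irregularity of a surface are derived invariants, so $\bT$ is rational as well.

\begin{lemma}\label{dichotomy}
Either $S$ and $T$ are birational over $k$, or both carry relatively minimal genus one fibrations whose fibre classes are positive multiples of the anticanonical classes. In the second case, the support of $\Psi(\cO_y)$ is a smooth fibre for general $y\in\bT$.
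\end{lemma}

\begin{proof}
Let $W$ be the normalization of a component of $\Gamma$ dominating $\bT$, with projections $p:W\to\bS$ and $q:W\to\bT$. If $\dim W=2$ for every such component, we obtain a birational map. It is defined over $k$ because $\Gamma$ is.

Otherwise take $\dim W\geq3$. Since $K_T\not\equiv0$ and $p^*K_S\equiv q^*K_T$, no fibre of $p$ has dimension two. So $\dim W=3$ and $p$ is surjective. For $H$ ample on $\bT$ we have
\[
(p^*K_S)^2\cdot q^*H=(q^*K_T)^2\cdot q^*H=0.
\]
As $q^*H$ has positive degree on a general fibre of $p$, this gives $K_S^2=0$. By Riemann--Roch, $-K_S$ is effective.

The components $C$ of the images of the general fibres of $q$ sweep out $\bS$ and satisfy $K_S\cdot C=0$ and $C^2\geq0$. By the Hodge index theorem, $C$ is numerically a positive multiple of $-K_S$. Two distinct such curves in the same numerical class are disjoint and linearly equivalent. They define a genus one fibration, which is relatively minimal because $K_S$ has degree zero on every component of a fibre. It is the only fibration with fibre class proportional to $K_S$, so it descends to $k$. The same argument applies to $T$.

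Finally, the support of $\Psi(\cO_y)$ is connected, its curves are orthogonal to $K_S$, and for general $y$ it contains a general fibre. So it equals that fibre.
\end{proof}

We refer to the second alternative as the \emph{elliptic case}.

\begin{proposition}\label{points}
In the elliptic case, if $S$ is $k$-rational then $T(k)\neq\emptyset$.
\end{proposition}

\begin{proof}
Let $\cF\neq0$ be a sheaf supported on a smooth fibre $C$ of $\bS$. The canonical bundle is trivial near $C$ and $\chi(\cF,\cF)=0$, so Serre duality gives
\[
\dim\Ext^1(\cF,\cF)=2\dim\Hom(\cF,\cF)\geq2.
\]
For any complex $E$ on a smooth projective surface we have
\[
\sum_i\dim\Ext^1(\mathcal H^iE,\mathcal H^iE)\leq\dim\Ext^1(E,E)
\]
by \cite[\S2]{BM}. For $E=\Psi(\cO_y)$ the right side is $2$. So for general $y$ this object is a shift of a simple sheaf. A local equation of $C$ pulled back from the base acts on it nilpotently, hence by zero. It is therefore a shift of a simple vector bundle on $C$. On a dense open subset of $T$ the shift, the rank and the degree $d$ are constant.

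Let $S^\circ\to B^\circ$ be the union of the smooth fibres of $S$, and let $J=\Pic^d_{S^\circ/B^\circ}$. Taking determinants defines a rational map $T\dashrightarrow J$ over $k$. By Atiyah's classification, a simple bundle on an elliptic curve is determined by its rank and determinant. Since $\Psi$ is fully faithful, the map is generically injective, and so birational.

The surface $S^\circ$ has a $k$-point $x$. The divisor $dx$ on its fibre gives a $k$-point of the smooth variety $J$. By the Lang--Nishimura lemma, $T$ has a $k$-point.
\end{proof}

\section{Rationality of the Partner of a Rational Surface}

We use Iskovskikh's criterion \cite[\S4]{Isk}: a $k$-minimal geometrically rational surface $Z$ is $k$-rational if and only if $Z(k)\neq\emptyset$ and $K_Z^2\geq5$.

Assume that we are in the elliptic case. The class $\delta=-K_S$ is nef, and $\delta^2=0$. It is primitive, since $\bS$ contains a $(-1)$-curve. For $a\in\ZZ$ put
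\[
L_a(S)=\{D\in\Pic(\bS)/\ZZ\delta : D\cdot\delta=a\}.
\]
Then $L_0(S)$ is an even negative definite lattice, and $L_a(S)$ is a torsor under it with a compatible action of $G$. There is a positive integer $o(S)$ such that $L_a(S)$ has a $G$-fixed point exactly when $o(S)$ divides $a$. We use the same notation for $T$.

\begin{definition}
A \emph{simplex} in $L_a(S)$ is a $G$-stable finite subset, with at least five elements, in which the difference of any two distinct elements has square $-2$.
\end{definition}

Every element of $L_1(S)$ has a unique lift $e\in\Pic(\bS)$ with $e^2=-1$. Indeed, any lift has odd square, and adding $\delta$ increases the square by $2$. For the lifts of distinct elements we have
\begin{equation}\label{product}
e\cdot e'=-1-\tfrac12(e-e')^2\geq0 .
\end{equation}
So a simplex in $L_1(S)$ amounts to a $G$-stable set of at least five pairwise orthogonal classes $e_i$ with $e_i^2=K_S\cdot e_i=-1$.

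\begin{proposition}\label{transfer}
There are an integer $a$ prime to $o(S)$ and a $G$-equivariant bijection $L_1(T)\to L_a(S)$ which preserves squares of differences.
\end{proposition}

\begin{proof}
Rank, first Chern class and Euler characteristic give a $G$-equivariant isomorphism
\[
N:=K_0(\bS)\cong\ZZ\oplus\Pic(\bS)\oplus\ZZ.
\]
For classes $v,v'$ with ranks $r,r'$ and first Chern classes $D,D'$, Riemann--Roch gives
\[
\chi(v,v')-\chi(v',v)=r(\delta\cdot D')-r'(\delta\cdot D).
\]
The kernel $N_0$ of this skew form is given by $r=\delta\cdot D=0$. On $N_0$ the Euler form is $-D\cdot D'$, and its radical $N_{00}$ is given by $D\in\ZZ\delta$. Hence $N_0/N_{00}=L_0(S)$, and the cosets of this subgroup in $N/N_{00}$ are the sets $\{r\}\times L_a(S)$.

The equivalence induces a $G$-equivariant isomorphism of Grothendieck groups preserving the Euler form. It therefore maps $L_0(T)$ isometrically onto $L_0(S)$, and maps $\{0\}\times L_1(T)$ onto some $\{r\}\times L_a(S)$. By additivity it maps $\{0\}\times L_j(T)$ onto $\{jr\}\times L_{ja}(S)$ for all $j$. Comparing fixed points gives
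\[
o(T)=o(S)/\gcd(a,o(S)).
\]
By symmetry $o(S)$ also divides $o(T)$, so $\gcd(a,o(S))=1$.
\end{proof}

\begin{proposition}\label{exists}
If $S$ is $k$-rational and $a$ is prime to $o(S)$, then $L_a(S)$ contains a simplex.
\end{proposition}

\begin{proof}
Let $S\to Z$ be a contraction to a $k$-minimal surface, and let $n=K_Z^2$. Then $5\leq n\leq9$. Since $K_S^2=0$, the morphism $\bS\to\bar Z$ is a composition of $n$ blowups. The total transforms $e_1,\dots,e_n$ of the exceptional curves are the only classes orthogonal to $\Pic(\bar Z)$ with $e^2=K_S\cdot e=-1$. So they form a simplex in $L_1(S)$. Their sum is invariant, and hence $o=o(S)$ divides $n$.

Changing signs and translating by fixed points preserve simplices. This proves the claim when $a\equiv\pm1\pmod o$, and in particular whenever $o$ divides $4$ or $6$.

We go through the values of $n$. If $n=9$, the invariant class $-K_Z/3$ shows that $o\mid3$. If $n=8$ and $\Pic(\bar Z)$ is even, the class $-K_Z/2$ shows that $o\mid4$. In the remaining cases $\Pic(\bar Z)$ has the usual basis $H,E_1,\dots,E_{9-n}$ with $K_Z=-3H+\sum E_i$. For $n=8$, the only class with $e^2=K_Z\cdot e=-1$ is $E_1$, so $o=1$. For $n=7$, these classes are $E_1$, $E_2$ and $H-E_1-E_2$. Only the last one meets both of the others, so it is invariant and again $o=1$. For $n=6$ we have $o\mid6$.

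There remains the case $n=o=5$ and $a\equiv\pm2\pmod5$. The classes $f\in\Pic(\bar Z)$ with $f^2=0$ and $K_Z\cdot f=-2$ are
\[
H-E_1,\quad H-E_2,\quad H-E_3,\quad H-E_4,\quad 2H-E_1-E_2-E_3-E_4.
\]
Any two of them have product $1$, so their pullbacks form a simplex in $L_2(S)$. A sign change and a translation move it to $L_a(S)$.
\end{proof}

We now go in the opposite direction. The classes in a simplex need not be represented by irreducible curves, because of reducible fibres.

\begin{proposition}\label{contract}
If $L_1(T)$ contains a simplex, there is a birational $k$-morphism from $T$ to a smooth projective surface $T_0$ with $K_{T_0}^2\geq5$.
\end{proposition}

\begin{proof}
Here let $\delta=-K_T$. For a simplex with lifts $e_1,\dots,e_n$, consider the invariant class $A=\delta+\sum e_i$. It satisfies
\[
A^2=A\cdot\delta=n,\qquad A\cdot e_i=0.
\]
By Riemann--Roch, $\delta$ and the $e_i$ are effective, and so is $A$. Fix an ample divisor $H$ on $T$, and choose the simplex so that $A\cdot H$ is minimal.

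We claim that $A$ is nef. Since $\delta$ is nef, the only irreducible curves of negative square on $\bT$ are $(-1)$-curves and $(-2)$-curves. For a $(-1)$-curve $e$, equation \eqref{product} gives $A\cdot e=1+\sum e\cdot e_i\geq0$.

Suppose that the set $\Sigma$ of $(-2)$-curves $C$ with $A\cdot C<0$ is nonempty. It is a $G$-stable set of fibre components. It does not contain all components of any fibre, because $A\cdot\delta>0$. Hence it spans a negative definite lattice, and the reflections in its members generate a finite Weyl group. The longest element $w$ of this group commutes with $G$ and fixes $\delta$, so it takes our simplex to another one. Since $A\cdot C<0$ for all $C\in\Sigma$, the class $A-wA$ is a nonzero combination of members of $\Sigma$ with nonnegative coefficients. Thus $wA\cdot H<A\cdot H$, a contradiction. This proves the claim.

By the Hodge index theorem, the $(-1)$-curves orthogonal to $A$ are pairwise disjoint. We contract them over $k$, and repeat until none is left. We obtain $T\to T_0$ such that $A$ is the pullback of a nef class $A_0$. The class $M=A_0+K_{T_0}$ is the pushforward of $\sum e_i$. So it is effective, and all its components are orthogonal to $A_0$. If $M\neq0$, then $M^2<0$, and some component $C$ has $K_{T_0}\cdot C=M\cdot C<0$ and $C^2<0$. This would be a $(-1)$-curve orthogonal to $A_0$. Therefore $M=0$ and $K_{T_0}^2=A^2=n\geq5$.
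\end{proof}

These propositions together give our first result.

\begin{theorem}\label{surfaces}
Let $S$ and $T$ be derived equivalent smooth projective surfaces over a field $k$ of characteristic $0$. If $S$ is $k$-rational, then $T$ is $k$-rational.
\end{theorem}

\begin{proof}
By Lemma \ref{dichotomy} we may assume that we are in the elliptic case. Propositions \ref{transfer} and \ref{exists} give a simplex in $L_1(T)$. By Proposition \ref{contract}, $T$ has a $k$-minimal model with $K^2\geq5$. This model has a $k$-point by Proposition \ref{points}, so it is $k$-rational.
\end{proof}

\begin{corollary}
Let $X\to B$ and $Y\to B$ be morphisms of smooth complex projective varieties whose generic fibres are derived equivalent surfaces over $\CC(B)$. If the generic fibre of $X$ is rational over $\CC(B)$, then $X$ and $Y$ are birational. \qed
\end{corollary}

\section{Zero-Cycles on the Partner of a Threefold}

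We now work over $\CC$. A smooth projective threefold $X$ has an \emph{integral decomposition of the diagonal} if
\begin{equation}\label{diagonal}
\Delta_X=[x\times X]+Z\quad\text{in }\CH^3(X\times X),
\end{equation}
where $x$ is a point and $Z$ is supported on $X\times D$ for a proper closed subset $D\subset X$. Equivalently, the generic point and a constant point have the same class in $\CH_0(X_{\CC(X)})$. In this case $\CH_0(X_F)=\ZZ$ for all fields $F\supset\CC$, the groups $H^i(X,\cO_X)$ vanish for $i>0$, and $H^*(X,\ZZ)$ is torsion free \cite{Voi}. Stably rational threefolds have such a decomposition.

\begin{lemma}\label{topology}
Let $Y$ be a partner of a threefold $X$ satisfying \eqref{diagonal}. Then $H^i(Y,\cO_Y)=0$ for $i>0$, and $H^2(Y,\ZZ)$ and $H^3(Y,\ZZ)$ are torsion free.
\end{lemma}

\begin{proof}
Derived equivalent threefolds have the same Hodge numbers \cite{PS}, which gives the first statement. For the second we argue as in \cite{Add}. The Atiyah--Hirzebruch spectral sequence of a smooth projective threefold degenerates, and topological K-theory is a derived invariant. So $K^*_{\rm top}(Y)\cong K^*_{\rm top}(X)$ is torsion free.

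The group $H^5(Y,\ZZ)$ is a subgroup of $K^1_{\rm top}(Y)$. The group $K^0_{\rm top}(Y)$ contains an extension of $H^4(Y,\ZZ)$ by $H^6(Y,\ZZ)$, which is split by the pushforward to a point. Hence $H^4$ and $H^5$ are torsion free. By Poincar\'e duality and universal coefficients, so are $H^3$ and $H^2$.
\end{proof}

\begin{lemma}\label{constant}
Let $X$ satisfy \eqref{diagonal}, and let $F$ be the function field of a smooth projective variety $Y$ with $H^1(Y,\cO_Y)=0$. Then $K_0(X)\to K_0(X_F)$ is surjective.
\end{lemma}

\begin{proof}
Using the filtration by codimension, it suffices to show that each map $\CH^i(X)\to\CH^i(X_F)$ is surjective. This is clear for $i=0,3$. For any smooth projective $V$ we have $\Pic(V\times Y)=\Pic(V)\oplus\Pic(Y)$, so $\Pic(V)\to\Pic(V_F)$ is surjective. This gives the case $i=1$.

For $i=2$, let \eqref{diagonal} act on one-cycles, from the first factor to the second. The term $[x\times X]$ acts by zero. Let $Z_j$ be a component of $Z$, and let $V_j$ be a resolution of its image under the second projection. Since $Z_j$ dominates this image, it lifts birationally to $X\times V_j$. Thus $\CH_1(X_F)$ is generated by the images of the groups $\CH_1((V_j)_F)$. As $\dim V_j\leq2$, these consist of divisor classes or multiples of the fundamental class, all of which come from $\CC$.
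\end{proof}

By Riemann--Roch without denominators, the kernel of $\CH_0\to K_0$ on a smooth threefold is killed by $2$. To remove this factor we need two results on the cohomology of the Zariski sheaf $\cK_2$. Let $V$ be a smooth projective variety over a field containing $\CC$.

\begin{enumerate}
\item There is an injection $H^1(V,\cK_2)/2\to H^3_{\text{\'et}}(V,\ZZ/2)$, compatible with field extensions, whose image vanishes at the generic point. It sends the product of a divisor $D$ and a constant $c$ to $c_1(D)\cup(c)$. This follows from the Merkurjev--Suslin theorem; see \cite[\S3]{CT}.
\item Over an algebraically closed field, $H^1(V,\cK_2)$ is an extension of the finite group $\bigoplus_\ell H^3(V,\ZZ_\ell(2))_{\rm tors}$ by a divisible group \cite[Theorem 2.2]{CTR}.
\end{enumerate}

\begin{proposition}\label{injective}
Let $Y$ be a smooth complex projective threefold with $H^1(Y,\cO_Y)=H^2(Y,\cO_Y)=0$, such that $H^2(Y,\ZZ)$ and $H^3(Y,\ZZ)$ are torsion free. Then $\CH_0(Y_F)\to K_0(Y_F)$ is injective for every field $F\supset\CC$.
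\end{proposition}

\begin{proof}
In the Brown--Gersten--Quillen spectral sequence, the only differentials with target $\CH^3(Y_F)$ come from $H^0(Y_F,\cK_1)=F^\times$ and from $H^1(Y_F,\cK_2)$. Constants, and products of divisors with constants, are permanent cycles. Since the kernel in question is killed by $2$, it is enough to prove that
\[
\Pic(Y)\otimes F^\times\longrightarrow H^1(Y_F,\cK_2)/2
\]
is surjective.

Our hypotheses give $H^1(Y,\ZZ/2)=0$ and $H^2(Y,\ZZ/2)=\Pic(Y)/2$. The K\"unneth formula becomes
\[
H^3_{\text{\'et}}(Y_F,\ZZ/2)=H^3(Y,\ZZ/2)\oplus\bigl(\Pic(Y)\otimes F^\times/2\bigr)\oplus H^3(F,\ZZ/2).
\]
Let $\alpha$ be in the image of the injection (1). By (2), the group $H^1(Y_{\bar F},\cK_2)$ is divisible, so the first component of $\alpha$ is zero. After subtracting the image of an element of $\Pic(Y)\otimes F^\times$, we may assume that $\alpha\in H^3(F,\ZZ/2)$. By (1), $\alpha$ vanishes over $F(Y)$. But $H^3(F,\ZZ/2)\to H^3(F(Y),\ZZ/2)$ is injective, because $Y_F$ has a smooth rational point. So $\alpha=0$.
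\end{proof}

We have arrived at the second result.

\begin{theorem}\label{threefolds}
Let $X$ and $Y$ be derived equivalent smooth complex projective threefolds. If $X$ has an integral decomposition of the diagonal, then so does $Y$.
\end{theorem}

\begin{proof}
Let $F=\CC(Y)$, and let $\eta\in Y(F)$ be the generic point. By Lemmas \ref{topology} and \ref{constant}, the map $K_0(X)\to K_0(X_F)$ is surjective. The equivalence commutes with base change, so $[\cO_\eta]=\beta_F$ for some $\beta\in K_0(Y)$.

This means that $[\cO_\Delta]$ is the pullback of $\beta$ in $K_0(U\times Y)$, for some dense open $U\subset Y$. Restricting to $\{y\}\times Y$ for a closed point $y\in U$ gives $\beta=[\cO_y]$. So the zero-cycle $\eta-y$ has trivial class in $K_0(Y_F)$. By Lemma \ref{topology} and Proposition \ref{injective}, it vanishes in $\CH_0(Y_F)$.
\end{proof}

\begin{corollary}
Every Fourier--Mukai partner of a stably rational smooth complex projective threefold has universally trivial Chow group of zero-cycles. \qed
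\end{corollary}

\end{document}
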